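# Minimum cuts and the homotopy type of the free factor complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the theorem of Brück and Gupta that the complex of conjugacy classes of free factors of a free group of rank $n$ is homotopy equivalent to an infinite wedge of $(n-2)$-spheres. Outer space and its relative versions are replaced by a single simplex of edge weights on a graph.

## 1. Introduction

Let $F$ be a free group of finite rank $n\ge 2$. Let $\mathcal F_n$ be the poset of conjugacy classes $[A]$ of proper nontrivial free factors of $F$, where $[A]\le[B]$ if $A$ is conjugate into $B$. We identify a poset with its order complex. Ranks increase strictly along chains, so $\mathcal F_n$ has dimension $n-2$.

**Theorem** (Brück–Gupta [BG, Theorem A]). *For every $n\ge2$, the complex $\mathcal F_n$ is homotopy equivalent to a countably infinite wedge of spheres of dimension $n-2$.*

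### Previous work

Hatcher and Vogtmann [HV] proved the analogous theorem for free factors not taken up to conjugacy, using surgery on spheres in a 3-manifold and a spectral sequence.

The proof in [BG] compares $\mathcal F_n$ with the spine of Outer space through two auxiliary posets of free splittings. It uses the contractibility of Outer space [CV], Skora's deformations of trees as developed in [GL], the nerve theorem, and three applications of Quillen's fibre lemma. That method was extended to relative free factor complexes and the Cohen–Macaulay property in [Br], and to partial basis complexes in [BP]. I know of no earlier proof of the Theorem by a different method.

### What is new

The contribution is the proof. It uses no Outer space, no folding or surgery, and no fibre or nerve theorem. It assumes no connectivity result for any complex associated with $F$.

Given a finite subcomplex $X\subset\mathcal F_n$, let $\Delta$ be the full simplex on its vertices. We read each $t\in\Delta$ as a choice of edge weights on one fixed graph with an $F$-action. The minimum cuts for these weights form a tree, and this tree determines an $(n-3)$-connected subcomplex of $\mathcal F_n$. If $t\in X$, the subcomplex contains a vertex of $X$ nearest to $t$, because a cheap cut avoids heavy edges. When $\dim X\le n-3$, this lets us transfer a contraction of $X$ in $\Delta$ to a contraction in $\mathcal F_n$.

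The individual tools are classical. Building trees from cuts is due to Dunwoody [Du, DD]. Cuts that are minimal for a given bi-infinite path appear in [DW]. The uncrossing argument goes back to Gomory and Hu [GH], the count of bonds follows Thomassen and Woess [TW], and the tie-breaking is in the spirit of Bergman [Be]. The one step shared with [BG] is Lemma 1 on finite graphs. It is proved here in full, by a shortened form of the deletion–contraction argument in [BG, §4.2].

### Standard facts used

Besides elementary algebraic topology, we use the following. As usual, $(-1)$-connected means nonempty, and $k$-connectedness is vacuous for $k<-1$.

**(S1)** Order-preserving maps $f,g$ of posets with $f\le g$ are homotopic [Qu, 1.3].

**(S2)** An automorphism of a tree that inverts no edge either fixes a vertex or translates along a unique line, its *axis*. If a nontrivial group $A$ acts freely on a tree $T$, the union $T_A$ of the axes of its nontrivial elements is the smallest $A$-invariant subtree. See [Se, §I.6] and [CM, §3].

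A *half-tree* is either of the two sides of an edge in a tree. Subsets $U,V$ of a set are *nested* if one of the four *corners* $U\cap V$, $U\cap V^c$, $U^c\cap V$, $U^c\cap V^c$ is empty.

**(S3)** Let $F$ act on a set $\Omega$. Let $\mathcal N$ be an invariant family of pairwise nested, nonempty, proper subsets, closed under complements, such that any two points are separated by only finitely many members. Then there are an $F$-tree $T$ and an equivariant map $p$ from $\Omega$ to its vertices, such that taking preimages under $p$ is a bijection from the half-trees of $T$ to $\mathcal N$ [DD, §II.1].

To recall the construction, fix $o\in\Omega$. The vertices of $T$ are $\Omega$ and the members of $\mathcal N$ not containing $o$. Each vertex other than $\Omega$ is joined to the smallest one properly containing it, and $p(x)$ is the smallest one containing $x$. Inclusion and complementation of half-trees agree with those in $\mathcal N$. Hence the result is canonically independent of $o$, and $F$ acts on it.

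## 2. Nested cuts give highly connected subcomplexes

For a finite connected graph $G$, with loops and multiple edges allowed, let $P(G)$ be the poset of proper connected subgraphs that contain a cycle.

**Lemma 1.** *If $\pi_1G$ has rank $r$, then $P(G)$ is $(r-3)$-connected.*

*Proof.* We may assume $r\ge2$, and we induct on the number of edges. If every edge is a loop, $P(G)$ is the poset of proper nonempty subsets of an $r$-element set, which is an $(r-2)$-sphere.

Otherwise let $e$ be an edge that is not a loop. Let $G'$ be the subgraph formed by the other edges and their endpoints, and put $Q=P(G)\setminus\{G'\}$. Image and preimage under the collapse $G\to G/e$ give order-preserving maps $\phi\colon Q\to P(G/e)$ and $\psi\colon P(G/e)\to Q$, with $\phi\psi=\mathrm{id}$ and $\psi\phi\ge\mathrm{id}$. By (S1) and induction, $Q$ is $(r-3)$-connected.

If $G'\notin P(G)$, we are done. Otherwise $G'$ is connected of rank at least $r-1$, and $P(G)$ is obtained from $Q$ by attaching a cone along $P(G')$. Since $P(G')$ is $(r-4)$-connected by induction, $P(G)$ is $(r-3)$-connected. ∎

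In this section and the next, $\Gamma$ is a connected simple graph on which $F$ acts freely with finite quotient, and $\Omega$ is its vertex set. For $U\subset\Omega$, the *coboundary* $\delta U$ is the set of edges with exactly one endpoint in $U$. Call $U$ a *cut* if $\delta U$ is finite. Cuts are closed under Boolean operations. For a cut $U$ and $x,y\in\Omega$,

$$U\text{ separates }hx\text{ from }hy\text{ for only finitely many }h\in F.\tag{1}$$

Indeed, such an $h$ must move some edge of a fixed path from $x$ to $y$ into $\delta U$.

Let $g\ne1$. By (1), as $k\to+\infty$ the sequence $g^kx$ eventually stays in $U$ or eventually stays in $U^c$, and the side does not depend on $x$. We write $g^+\in U$ or $g^+\in U^c$ accordingly, and put $g^-=(g^{-1})^+$. This notion of membership respects Boolean operations. We say that $U$ **splits** $g$ if it contains exactly one of $g^+,g^-$.

**Lemma 2.** *Let $F$ act on a tree $T$ without inversions and with trivial edge stabilisers. Let $p$ be an equivariant map from $\Omega$ to the vertices of $T$, and let $U$ be the preimage of one side of an edge $e$. Then $U$ is a cut, and $U$ splits $g$ if and only if $g$ has an axis containing $e$.*

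*Proof.* For any finite path in $T$, only finitely many elements of $F$ move it to a path containing $e$. Applying this to the paths $[p(x),p(y)]$, for one edge $xy$ in each orbit of edges of $\Gamma$, shows that $\delta U$ is finite.

Now let $z$ be a vertex that is fixed by $g$ or lies on its axis. The same observation for $[p(x),z]$ shows that $p(g^kx)$ and $g^kz$ lie on the same side of $e$ when $|k|$ is large. The second assertion follows. ∎

A **system** is an $F$-invariant family $\mathcal N$ of pairwise nested cuts, closed under complements and with finitely many orbits, such that

- every member of $\mathcal N$ splits some element of $F$, and
- every nontrivial element of $F$ is split by some member of $\mathcal N$.

For a system $\mathcal N$, define the subposet

$$D(\mathcal N)=\{[A]\in\mathcal F_n:\ \text{some }U\in\mathcal N\text{ splits no element conjugate into }A\}.$$

Clearly $\mathcal N\subset\mathcal N'$ implies $D(\mathcal N)\subset D(\mathcal N')$.

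**Proposition 3.** *For every system $\mathcal N$, the complex $D(\mathcal N)$ is $(n-3)$-connected.*

*Proof.* By (1) and the finiteness of the set of orbits, (S3) applies and gives a tree $T$. An element of $F$ preserving an edge of $T$ preserves a finite nonempty set $\delta U$. It therefore has finite order, so it is trivial. By Lemma 2, every nontrivial element has an axis, and every edge lies on an axis. Thus $F$ acts freely, $T_F=T$, and $G=F\backslash T$ is a finite graph with fundamental group $F$.

For a nontrivial subgroup $A$, let $G_A$ be the image of $T_A$ in $G$. It is a connected subgraph containing a cycle, it depends only on $[A]$, and it increases with $A$. By Lemma 2, a class $[A]\in\mathcal F_n$ lies in $D(\mathcal N)$ exactly when $G_A\ne G$. So $[A]\mapsto G_A$ is an order-preserving map $D(\mathcal N)\to P(G)$.

Conversely, $H\in P(G)$ determines a conjugacy class $[\pi_1H]$ of nontrivial free factors, namely the stabilisers of the components of the preimage of $H$ in $T$. By (S2),

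$$G_{\pi_1H}\subset H\qquad\text{and}\qquad [A]\le[\pi_1G_A].$$

Since $G_F=G$, the first relation shows that $\pi_1H\neq F$ and $[\pi_1H]\in D(\mathcal N)$. By (S1), the two relations give $D(\mathcal N)\simeq P(G)$. Apply Lemma 1. ∎

## 3. Minimum cuts form systems

Let $\Delta$ be a compact metric space. For each $t\in\Delta$, let $w_t$ be an $F$-invariant function from the edges of $\Gamma$ to $[1,\infty)$, with $w_t(e)$ continuous in $t$. The *weight* of a cut $U$ is $w_t(U)=\sum_{e\in\delta U}w_t(e)$.

**Proposition 4.** *There are systems $\mathcal N_t$, for $t\in\Delta$, with the following properties.*

**(a)** *Each $t$ has a neighbourhood in which all points $t'$ satisfy $\mathcal N_{t'}\subset\mathcal N_t$.*

**(b)** *If a cut $V$ splits some element, then some $U\in\mathcal N_t$ has $w_t(U)<w_t(V)+1$.*

*Proof.* **Step 1: only finitely many orbits of cuts matter.** Call a cut a *bond* if its coboundary is minimal under inclusion among nonempty coboundaries. We need two facts.

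*(i) If a cut $V$ splits $g$, then so does some bond $V'$ with $\delta V'\subset\delta V$.*

If $V$ is not a bond, choose $W$ with $\emptyset\ne\delta W\subsetneq\delta V$. Then $\delta(V\triangle W)=\delta V\setminus\delta W$, and one of $W$ and $V\triangle W$ splits $g$. Induct on $|\delta V|$.

*(ii) For fixed $K$, a finite nonempty set $E$ of edges lies in the coboundary of only finitely many bonds $U$ with $|\delta U|\le K$.*

Use downward induction on $|E|$, the case $|E|>K$ being trivial. If $E$ is a coboundary, then $\delta U=E$, which determines $U$ up to complement. Otherwise fix a cycle that meets $E$ in an odd number of edges. It meets $\delta U$ in an even number, so $\delta U$ contains $E\cup\{e\}$ for one of the finitely many edges $e\notin E$ of that cycle. This proves (ii).

Map $\Omega$ equivariantly to the vertices of a Cayley tree of $F$. Lemma 2 gives finitely many orbits of cuts which together split every $g\ne1$. By compactness of $\Delta$, there is an integer $K$ such that, for every $t$, every $g\ne1$ is split by a cut of weight at most $K$.

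Let $\mathcal B$ be the set of bonds $U$ with $|\delta U|\le K$. By (ii), it has finitely many orbits. Moreover, for every $t$,

$$\text{if a cut }V\notin\mathcal B\text{ splits }g,\text{ then some }V'\in\mathcal B\text{ splits }g\text{ and has }w_t(V')\le w_t(V)-1.\tag{2}$$

Indeed, if $|\delta V|\ge K+1$, apply (i) to a cut of weight at most $K$ that splits $g$. Otherwise $V$ is not a bond, and we apply (i) to $V$ itself.

**Step 2: breaking ties.** List the $F$-orbits of two-element subsets of $\Omega$ as $O_1,O_2,\dots$. Let $s_j(U)$ be the number of pairs in $O_j$ separated by the cut $U$. It is finite by (1), and it depends only on the orbit of $U$. So we can choose $\varepsilon_j>0$ with $\varepsilon_js_j(U)<2^{-j}$ for all $U\in\mathcal B$. Define the *cost* of a cut by

$$c_t(U)=w_t(U)+\sum_{j\ge1}\varepsilon_js_j(U)\in[0,\infty].$$

Then $c_t\ge w_t$ on all cuts, and $c_t<w_t+1$ on $\mathcal B$.

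Call $U$ *$t$-minimal for $g$* if it splits $g$ and has least cost among all cuts that do. By (2), any cut outside $\mathcal B$ that splits $g$ can be replaced by a strictly cheaper one in $\mathcal B$. Since $c_t$ takes only finitely many values on $\mathcal B$, minimal cuts exist for every $g\ne1$, and they all lie in $\mathcal B$. Put

$$\mathcal N_t=\{U:\ U\text{ is }t\text{-minimal for some }g\ne1\}.$$

This family has all the properties of a system, except possibly nestedness.

**Step 3: minimal cuts are nested.** Write $c=c_t$. Let $U$ be minimal for $g$ and $V$ minimal for $h$, with $c(U)\le c(V)$. Suppose that all four corners are nonempty.

The cost of a cut is a sum over the pairs of vertices it separates, and every pair has a positive coefficient. Let $W,W'$ be *opposite* corners, meaning that they lie on different sides of $U$ and on different sides of $V$. Then

$$c(W)+c(W')<c(U)+c(V).\tag{3}$$

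Indeed, a pair with one point in each of the other two corners is counted twice on the right and not at all on the left. Every other pair is counted equally often on both sides.

If $U$ splits $h$, then $h^+$ and $h^-$ lie in opposite corners $W,W'$. Both corners split $h$, so $c(W)+c(W')\ge2c(V)$, contradicting (3).

If $U$ does not split $h$, replace $U$ by its complement if necessary so that $h^+,h^-\in U$. Then both corners inside $U$ split $h$. Exactly one of $g^+,g^-$ lies in $U^c$, and the corner $W\subset U^c$ containing it splits $g$. The opposite corner $W'$ lies in $U$, so it splits $h$. Hence $c(W)\ge c(U)$ and $c(W')\ge c(V)$, again contradicting (3).

So $\mathcal N_t$ is a system.

**Step 4: properties (a) and (b).** The functions $t\mapsto c_t(U)$, for $U\in\mathcal B$, form a finite set of continuous functions. So all strict inequalities among them at $t$ persist on a neighbourhood of $t$. For $t'$ in this neighbourhood, a cut that is not $t$-minimal for $g$ is not $t'$-minimal for $g$. This proves (a).

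For (b), suppose that $V$ splits $g$. By (2) we may assume $V\in\mathcal B$. If $U$ is $t$-minimal for $g$, then

$$w_t(U)\le c_t(U)\le c_t(V)<w_t(V)+1.\qquad∎$$

## 4. Proof of the Theorem

We first show that $\mathcal F_n$ is $(n-3)$-connected. For $n=2$ this says only that it is nonempty. Let $n\ge3$, and let $X\subset\mathcal F_n$ be a finite nonempty subcomplex of dimension at most $n-3$. It suffices to show that the inclusion $X\to\mathcal F_n$ is null-homotopic.

**The graph.** Let $I$ consist of one representative subgroup for each vertex of $X$. Choose a basis of each $A\in I\cup\{F\}$. Let $\Gamma$ have vertex set $\Omega=F\times(I\cup\{F\})$ and, for each $h\in F$, the following edges:

- an *$A$-edge* from $(h,A)$ to $(ha,A)$, for each $A\in I\cup\{F\}$ and each $a$ in the chosen basis of $A$;
- an edge from $(h,A)$ to $(h,F)$, for each $A\in I$.

This graph is connected, and $F$ acts on it by left multiplication, freely and with finite quotient.

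**One cut for each simplex.** Let $\sigma$ be a simplex of $X$ with largest vertex $[B]$. Write $F=B*C$ and take the Bass–Serre tree of this free product. Each $A\in I$ with $[A]\in\sigma$ is conjugate into $B$, so it fixes a vertex $z_A$. Choose $z_A$ arbitrarily for the other members of $I\cup\{F\}$, and put $p(h,A)=hz_A$.

For $[A]\in\sigma$, the two endpoints of any $A$-edge have the same image under $p$. Apply Lemma 2 to an edge on the axis of $bc$, where $1\ne b\in B$ and $1\ne c\in C$. We obtain a cut $V_\sigma$ that splits $bc$, and whose coboundary contains no $A$-edge with $[A]\in\sigma$. Let $L=\max_\sigma|\delta V_\sigma|$.

**The weights.** Let $\Delta\supset X$ be the full simplex on the vertices of $X$, with barycentric coordinates $(t_A)_{A\in I}$. For $t\in\Delta$, put

$$w_t(e)=\begin{cases}1+nL\,t_A&\text{if }e\text{ is an }A\text{-edge with }A\in I,\\ 1&\text{otherwise.}\end{cases}$$

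Let $\mathcal N_t$ be the systems given by Proposition 4. We claim that

$$\text{if }t\in X\text{ and }t_A\text{ is a largest coordinate of }t,\text{ then }[A]\in D(\mathcal N_t).\tag{4}$$

Let $\sigma$ be a simplex of $X$ containing $t$. Every edge of $\delta V_\sigma$ has weight $1$, so by (b) some $U\in\mathcal N_t$ has $w_t(U)<L+1$. Since $\sigma$ has fewer than $n$ vertices, $t_A\ge1/n$, and every $A$-edge has weight at least $L+1$. Therefore $\delta U$ contains no $A$-edge.

Now let $g=hah^{-1}$ with $1\neq a\in A$. The vertices $g^k(h,A)=(ha^k,A)$, for $k\in\mathbb Z$, are joined by paths of $A$-edges. They all lie on one side of $U$, so $U$ does not split $g$. This proves (4).

**The null-homotopy.** By (a) and the Lebesgue number lemma, $\Delta$ has an iterated barycentric subdivision $\Delta'$ such that, for each simplex $\tau$ of $\Delta'$, the family

$$\mathcal N_\tau=\bigcup_{v\text{ a vertex of }\tau}\mathcal N_v$$

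is contained in some $\mathcal N_t$. Hence $\mathcal N_\tau$ is a system. The complexes $D(\mathcal N_\tau)$ increase with $\tau$, and they are $(n-3)$-connected by Proposition 3.

Let $X'$ be the induced subdivision of $X$. Send each vertex $v$ of $X'$ to a vertex $f(v)$ of $X$ at which $v$ has a largest coordinate. If $v$ lies in a simplex $\sigma$ of $X$, then so does $f(v)$. Thus $f$ defines a simplicial map $X'\to X$ that is homotopic to the identity along straight lines. By (4), every simplex $\tau$ of $X'$ satisfies

$$f(\tau)\subset D(\mathcal N_\tau).\tag{5}$$

Extend $f$ to a continuous map from the $(n-2)$-skeleton $Y$ of $\Delta'$ to $\mathcal F_n$, by induction on dimension, keeping (5). This is possible because, for each new simplex $\tau$, the boundary of $\tau$ has dimension at most $n-3$ and already maps into the $(n-3)$-connected complex $D(\mathcal N_\tau)$.

Since $\Delta$ is contractible and $\dim X'\le n-3$, cellular approximation shows that the inclusion $X'\to Y$ is null-homotopic. Hence $f|_{X'}$ is null-homotopic in $\mathcal F_n$, and so is the inclusion of $X$. This proves that $\mathcal F_n$ is $(n-3)$-connected.

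**Counting the spheres.** The complex $\mathcal F_n$ is countable, $(n-2)$-dimensional and $(n-3)$-connected. It is therefore homotopy equivalent to a wedge of at most countably many $(n-2)$-spheres. It remains to show that $\widetilde H_{n-2}(\mathcal F_n)$ is not finitely generated. By dimension, this is the group of reduced simplicial $(n-2)$-cycles.

For any basis of $F$, the classes of the factors generated by its proper nonempty subsets form a copy of the poset of those subsets, as one sees by abelianising. This is an embedded $(n-2)$-sphere, so it is the support of a cycle.

Fix a basis $x_1,\dots,x_n$, and apply this to the bases $x_1x_2^k,x_2,\dots,x_n$ for $k\ge0$. The supports of the resulting cycles together contain the infinitely many distinct vertices $[\langle x_1x_2^k\rangle]$. A finitely generated group of cycles is supported on a finite subcomplex, so $\widetilde H_{n-2}(\mathcal F_n)$ is not finitely generated. ∎
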